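# The Limits of Coarser Equivalences for Causal Concurrency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two events of a concurrent run are *causally concurrent* if some equivalent run executes them in the opposite order. Under trace equivalence, a finite automaton decides this. Farzan and Mathur showed that no finite automaton does so under reads-from equivalence, the coarsest sound choice, and began a search for intermediate equivalences with constant-space monitors. We determine what exact reasoning costs and how far that search can go.

For every $k\ge2$, we prove that reads-from concurrency on $k$ threads requires time $n^{k-o(1)}$ under the Strong Exponential Time Hypothesis. This matches the known upper bound. When the number of threads is unbounded, the problem is polynomial for two shared variables, and NP-complete and XNLP-complete for three. The lower bounds extend to consistency checking and data race prediction. We then prove that *no effective hierarchy of sound monitors is complete*: every computable sequence of them is outdone, on infinitely many runs, by a single sound relaxation of trace equivalence that has a constant-space monitor. In contrast, a complete hierarchy exists when all regular specifications over tagged events must be monitored. It consists of the reorderings of bounded width.

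## 1 Introduction

Many analyses of concurrent programs examine one run and draw conclusions about all runs equivalent to it. The classical equivalence is that of Mazurkiewicz [18], which exchanges adjacent independent events. *Reads-from equivalence* [1] permits any reordering that keeps the order within each thread and lets each read observe the same write. A coarser equivalence covers more behaviours, but it may be harder to reason about.

Consider the run
$$\langle 1,\mathtt w(x)\rangle\ \langle 1,\mathtt r(x)\rangle\ \langle 2,\mathtt w(x)\rangle\ \langle 2,\mathtt r(x)\rangle .$$
It is alone in its trace class. Under reads-from equivalence its two halves can be exchanged, although they cannot overlap. A write together with its readers thus behaves like a critical section, and reordering a run is a scheduling problem.

Farzan and Mathur [13] studied the most basic query about this problem: can two given events be reordered? For reads-from equivalence they proved a linear streaming space bound and a conditional quadratic time bound. They also introduced *grain* and *scattered grain* concurrency, which go beyond trace equivalence and still have constant-space monitors. Their work leaves two questions.

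The first is the true cost of reads-from reasoning. A search over thread prefixes takes time $O(n^k)$ for $n$ events and a fixed number $k$ of threads. The underlying consistency problem is NP-complete [15] and W[1]-hard in $k$ [17]. To our knowledge, the exponent was known only for $k=2$, and the known NP-hardness and W[1]-hardness proofs use unboundedly many variables.

The second, raised in the conclusion of [13], asks which sound relaxations of trace equivalence are algorithmically simple, and what principles make them so. No single relaxation is best, since one can always add another reads-from class. One can instead hope for a hierarchy that contains every constant-space notion at some finite level. The *sliced reorderings* of [14] form a hierarchy of constant-space predictors that converges to reads-from equivalence. Convergence, however, only means that each individual run is handled at some level.

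This paper settles the exponent and the dependence on variables, and decides whether such a hierarchy exists.

- For every $k\ge2$, reads-from concurrency has no $O(n^{k-\varepsilon})$ algorithm under SETH, even over a fixed alphabet (Section 4.1).
- Three variables suffice for NP-completeness, XNLP-completeness and an $n^{k-1-o(1)}$ lower bound under SETH. With two variables the problem is polynomial for any number of threads (Sections 4.2 and 4.3).
- No computable sequence of sound monitors subsumes all sound relaxations of trace equivalence that have constant-space monitors. Soundness of a monitor is undecidable (Section 5).
- The reorderings of bounded width can be monitored against every regular specification over tagged events, and they subsume every sound predictor with that property (Section 6).

The constructions appear in the main text, and their proofs in the appendices.

## 2 Preliminaries

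### 2.1 Runs and Equivalences

Given finite sets of threads and variables, the alphabet $\Sigma$ consists of the letters $\langle t,\mathtt w(x)\rangle$ and $\langle t,\mathtt r(x)\rangle$. We omit the thread when it is clear. A *run* is a word over $\Sigma$ in which every read is preceded by a write to its variable. Its *events* are its occurrences of letters. The $i$-th occurrence of a letter is the same event in all runs that we compare.

The *program order* $\mathsf{po}$ orders the events of each thread. The relation $\mathsf{rf}$ has an edge to each read from the last preceding write to its variable. We write $w\equiv_{\mathsf{rf}}w'$ if the two runs have the same events, $\mathsf{po}$ and $\mathsf{rf}$.

*Trace equivalence* $\equiv_{\mathcal M}$ is generated by exchanging adjacent events of different threads that access different variables or are both reads. An equivalence is *sound* if it is contained in $\equiv_{\mathsf{rf}}$. Trace equivalence is sound.

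A *block* is a write together with all reads that observe it. It is *open* after a prefix that contains the write but not all of those reads. The following restates the definition of $\equiv_{\mathsf{rf}}$.

**Proposition 2.1.** An ordering of the events of $w$ is reads-from equivalent to $w$ iff it respects $\mathsf{po}\cup\mathsf{rf}$ and never executes a write while a block on the same variable is open.

In particular, two blocks on one variable are never open together.

### 2.2 Causal Concurrency and Monitors

Two events of $w$ are *concurrent under* $\sim$ if they occur in the opposite order in some $w'\sim w$. If no equivalence is named, we mean $\equiv_{\mathsf{rf}}$.

**Problem 2.1 (RF-Concurrency).** Given a run with $n$ events and $k$ threads, and events $e$ and $f$ with $e$ before $f$, decide whether they are concurrent.

A *marked run* is a run with two marked events. A *monitor* is a finite automaton that accepts a set of marked runs. It is *sound* if the marked events of every accepted run are concurrent. An equivalence $\sim$ is *monitorable* if some monitor accepts exactly the marked runs whose marked events are concurrent under $\sim$. Trace equivalence is monitorable [13].

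### 2.3 Results Used

- **Orthogonal vectors** [21]. The $k$-OV problem gives $k$ sets of $N$ Boolean vectors. It asks for one vector from each set such that, in every coordinate, some chosen vector is zero. Under the Strong Exponential Time Hypothesis (SETH), for all $k\ge2$ and $\varepsilon>0$ there is a $c$ such that $k$-OV in dimension $c\log N$ has no $O(N^{k-\varepsilon})$ algorithm.
- **Binary shuffle.** Deciding whether a binary word is an interleaving of $m$ given words is NP-hard [20], and XNLP-complete with parameter $m$ [8]. XNLP consists of the problems with parameter $m$ that are solvable nondeterministically in time $g(m)n^{O(1)}$ and space $g(m)\log n$, for a computable $g$. XNLP-hardness implies W[$t$]-hardness for every $t$.
- **Post's correspondence problem (PCP)** [19]. The set of unsolvable instances over $\{0,1\}$ is $\Pi^0_1$-complete, and hence not recursively enumerable.
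- **Logic and automata** [11]. Finite automata and monadic second-order logic (MSO) define the same word languages, with effective translations.

## 3 Track Systems

Our negative results pass through a simple model of scheduling.

**Definition 3.1.** A *track system* consists of $k\ge2$ nonempty words $p_i=p_i[0]\cdots p_i[n_i]$, called *tracks*, and a set of *conflicts*. Each track has its own set of labels, although we reuse label names across tracks. Consecutive labels of a track differ. A conflict is an unordered pair of labels of different tracks.

A *configuration* selects a position on each track. It is *safe* if no two selected labels conflict. A *traversal* is a sequence of safe configurations from the first positions to the last positions, in which each step advances one track by one position.

To encode a track system as a run, introduce one variable for each label and one for each conflict. Let $W(\lambda)$ write the variable of $\lambda$ and the variables of all conflicts containing $\lambda$, in a fixed order. Let $R(\lambda)$ read the same variables. Put
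$$B_i=W(p_i[1])\,R(p_i[0])\ \cdots\ W(p_i[n_i])\,R(p_i[n_i-1]).$$
We use further variables $\mathit{go}$ and $\mathit{start}_i,\mathit{gate}_i,\mathit{done}_i$ for $i<k$. Thread $i<k$ executes
$$\theta_i=W(p_i[0])\ \mathtt w(\mathit{start}_i)\ \mathtt w(\mathit{gate}_i)\ B_i\ \mathtt w(\mathit{done}_i)\ \gamma_i\ \mathtt r(\mathit{gate}_i)\ R(p_i[n_i]),$$
where $\gamma_1=\mathtt w(\mathit{go})$ and $\gamma_i=\mathtt r(\mathit{go})$ for $i>1$. Thread $k$ executes
$$\theta_k=W(p_k[0])\ \prod_{i<k}\mathtt r(\mathit{start}_i)\ \prod_{i<k}\mathtt w(\mathit{gate}_i)\ B_k\ \prod_{i<k}\mathtt r(\mathit{done}_i)\ \mathtt r(\mathit{go})\ R(p_k[n_k]),$$
with products taken in increasing order. The *encoding* of the system is the run $\theta_1\cdots\theta_k$, with marked events $e=\mathtt w(\mathit{go})$ and $f=\mathtt r(\mathit{done}_{k-1})$.

**Lemma 3.1.** The events $e$ and $f$ are concurrent iff the system has a traversal.

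In the encoding, the threads run one after another. Placing $f$ before $e$ forces them to overlap, so that they compete for the conflict variables.

Section 5 also needs to know the status of every other pair of events. Call a track *trivial* if it consists of one label that is in no conflict.

**Lemma 3.2.** Suppose tracks $1$ and $k$ are trivial and the system has a traversal. Then two events of the encoding are concurrent iff they are unordered by $(\mathsf{po}\cup\mathsf{rf})^+$.

Both lemmas are proved in Appendix A.

## 4 The Complexity of Reads-From Concurrency

The proofs for this section are in Appendix B.

### 4.1 The Exponent in the Number of Threads

**Theorem 4.1 (Optimal exponent).** Let $k\ge2$. Over every fixed alphabet with $k$ threads, RF-Concurrency is solvable in time $O(n^k)$. Under SETH, there is a fixed alphabet with $k$ threads and $O(k^2)$ variables over which it has no $O(n^{k-\varepsilon})$ algorithm for any $\varepsilon>0$.

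The upper bound is the known frontier search [13, 17]. For the lower bound, each of $k$ tracks selects a vector, and the tracks then scan their vectors in lockstep. Conflicts involve only two tracks, whereas orthogonality involves all $k$. We bridge this gap with a circular wait. A track that sees a $1$ must let its cyclic successor advance first, so the tracks deadlock exactly when all of them see a $1$.

### 4.2 Hardness with Three Variables

**Theorem 4.2 (Three variables).** On runs with three variables, RF-Concurrency is NP-complete, and XNLP-complete with parameter $k$. Under SETH, for each fixed $k\ge3$ it has no $O(n^{k-1-\varepsilon})$ algorithm for any $\varepsilon>0$.

We reduce from scheduling with forbidden start times. An instance consists of $m$ nonempty lists of positive *job lengths*, given in unary and with total $N$, and a set $A\subseteq\{0,\dots,N-1\}$. In an interleaving of the lists, the *start time* of a job is the total length of the jobs before it. The instance is *feasible* if some interleaving has all start times in $A$.

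Take variables $x_0,x_1,x_2$, with subscripts read modulo $3$. A *walk* is a sequence of integers $q_0,\dots,q_r$ in which neighbours differ by $1$. A thread performs it by executing
$$\mathtt w(x_{q_0})\quad \mathtt w(x_{q_1})\,\mathtt r(x_{q_0})\quad\cdots\quad \mathtt w(x_{q_r})\,\mathtt r(x_{q_{r-1}})\quad \mathtt r(x_{q_r}).$$
A walk always keeps a block open. Simultaneous walks therefore behave like tokens on a triangle that may not collide.

A *clock* thread performs one walk from $0$ to $3N$, divided into periods $t=0,\dots,N-1$. Period $t$ leaves $3t$ and visits
$$3t+1,\ 3t,\ 3t+1,\ 3t+2,\ 3t+3\quad\text{if }t\in A,\qquad\qquad 3t+1,\ 3t+2,\ 3t+3\quad\text{otherwise}.$$
Each list has a *worker* thread. For each of its jobs, of length $\delta$, the worker performs the walk
$$3,\ 2,\ 1,\ 2,\ 3,\ \dots,\ 3\delta+2.$$
The run has three parts.

1. The clock performs its walk. Immediately after its second event, which is $\mathtt w(x_1)$, every worker executes $\mathtt r(x_1)$.
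2. The workers perform their jobs, one worker after another.
3. Worker $1$ executes $\mathtt w(x_1)$. Then workers $2,\dots,m$ in turn execute $\mathtt r(x_1)\,\mathtt w(x_1)$.

Let $e$ be the last event of the clock and $f$ the last event of the run. The run has length $O(N)$.

**Lemma 4.1.** The events $e$ and $f$ are concurrent iff the instance is feasible.

Placing $f$ before $e$ forces every job to run during the clock's walk. A job can then make its initial descent only where the clock steps back, that is, at a time in $A$.

### 4.3 An Algorithm for Two Variables

**Theorem 4.3 (Two variables).** On runs with at most two variables, RF-Concurrency is solvable in time $n^{O(1)}$, with an exponent independent of $k$.

We contract each block to a vertex and treat the strongly connected components separately. With two variables, any schedule of a component consists of a chain of overlapping blocks, with the other blocks nested inside. This chain must be the *unique shortest path* between its ends. There are thus only quadratically many candidate chains, and each can be tested greedily.

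### 4.4 Consistency Checking and Race Prediction

The *VSC-read* problem [15] gives the events of each thread and a reads-from relation, and asks whether some run realizes them.

In *race prediction* [17], runs may also acquire and release locks. A *correct reordering* executes a prefix of each thread, respects the locks, and preserves the write observed by each executed read. Two conflicting accesses form a *predictable race* if both are next in their threads after some correct reordering.

**Corollary 4.1.** Theorems 4.1–4.3 hold for VSC-read. The lower bounds of Theorems 4.1 and 4.2 hold for deciding whether a given pair is a predictable race, using one lock and one additional variable.

## 5 Monitorable Equivalences

Grains, scattered grains and each level of the sliced hierarchy give sound monitors. So does any other recipe that effectively produces finite automata and is guaranteed to be sound. The next theorem applies to all such recipes.

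**Theorem 5.1 (Incompleteness).** There is a fixed alphabet with five threads for which the following holds. For every computable sequence $M_1,M_2,\dots$ of sound monitors, there is an equivalence $\sim$ such that:

1. ${\equiv_{\mathcal M}}\subseteq{\sim}\subseteq{\equiv_{\mathsf{rf}}}$;
2. $\sim$ is monitorable;
3. for every $j$, infinitely many marked runs whose marked events are concurrent under $\sim$ are rejected by all of $M_1,\dots,M_j$.

Moreover, soundness of a given monitor over this alphabet is $\Pi^0_1$-complete.

For example, the sequence may list all monitors whose soundness is provable in a given sound, recursively axiomatized theory.

The proof associates with each PCP instance a family of track systems, all of which have traversals exactly when the instance is unsolvable. In that case Lemma 3.2 makes concurrency on their encodings easy to monitor.

### 5.1 Encoding Correspondence Problems

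Let $I=((g_1,h_1),\dots,(g_r,h_r))$ be a PCP instance. We use letters $(S,a)$, where $S\subseteq\{1,2\}$ is nonempty and $a\in\{0,1,\dashv\}$. For a word $u$ of such letters and a *mode* $m\in\{1,2\}$, let $u^{(m)}$ list the symbols $a$ of the letters with $m\in S$.

Tile $j$ spells $g_j$ with $S=\{1\}$ and then $h_j$ with $S=\{2\}$. Let $\mathcal U_I$ consist of the nonempty sequences of tiles followed by $(\{1\},\dashv)(\{2\},\dashv)$. Let $\mathcal V$ consist of the words that spell an element of $\{0,1\}^*{\dashv}$ with $S=\{1,2\}$. Both languages are regular. The instance is solvable iff some $u\in\mathcal U_I$ and $v\in\mathcal V$ satisfy $u^{(m)}=v^{(m)}$ for both modes.

The track of a word $(S_1,a_1)\cdots(S_q,a_q)$ is
$$\bot\ \ [c_0]^\star\ [c_0]\ \ [c_0,S_1,a_1]\ [c_1]\ \cdots\ [c_{q-1},S_q,a_q]\ [c_q]\ \ \mathit{exit}\ \ \top .$$
Here $c_j\in\mathbb Z_4^2$, and $c_j(m)$ counts the letters with $m\in S$ among the first $j$. We call $[c]$ and $[c]^\star$ *rest labels*, and $[c,S,a]$ a *letter label*. In mode $m$, a letter label with $m\in S$ is *loose*. All other rest and letter labels are *tight*.

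Let $U$ and $V$ be the tracks of $u$ and $v$. For $\ell_1,\ell_2\ge0$, define a third track, with second components taken modulo $4$:
$$Z=\#\ (1,0)^\star\,(1,1)\cdots(1,\ell_1)\ \#\ (2,0)^\star\,(2,1)\cdots(2,\ell_2)\ \# .$$
There are four kinds of conflict. Stars matter only in the third.

- **(P1)** The label $(m,z)$ of $Z$ conflicts with each label of $U$ or $V$ that is tight in mode $m$ and has $z\notin\{c(m),c(m)+1\}$.
- **(P2)** Letter labels $[c,\{m\},a]$ of $U$ and $[c',\{1,2\},a']$ of $V$ conflict unless $c(m)=c'(m)$ and $a\ne a'$.
- **(P3)** The starred label of $U$ conflicts with every unstarred label of $V$ and $Z$.
- **(P4)** Each $\mathit{exit}$ label conflicts with every label of $Z$ except $\#$.

The labels and conflicts do not depend on $I$.

**Lemma 5.1.** The system $(U,V,Z)$ has a traversal for all $u\in\mathcal U_I$, $v\in\mathcal V$ and $\ell_1,\ell_2\ge0$ iff $I$ is unsolvable.

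The track $Z$ chooses a mode and keeps $U$ and $V$ aligned. It can run ahead only when both are loose, which requires a mismatch.

### 5.2 The Equivalence

Add trivial first and last tracks, giving five in total. Let $Q_I$ be the set of marked encodings of all these systems. Let $K_I$ be the set of runs that are reads-from equivalent to one of the encodings. Define
$$w\sim_I w'\quad\text{iff}\quad w\equiv_{\mathcal M}w',\ \text{ or }\ w,w'\in K_I\text{ and }w\equiv_{\mathsf{rf}}w'.$$
Appendix C shows that $\sim_I$ satisfies Theorem 5.1 for some unsolvable $I$.

## 6 Monitoring All Regular Specifications

Theorem 5.1 concerns a single query. Farzan and Mathur [14] also ask for predictors that support every regular specification. When specifications can see annotations on events, these predictors do have a complete hierarchy.

A *sound predictor* $\Pi$ assigns to each run $w$ a set $\Pi(w)$ of runs that are reads-from equivalent to $w$. A *tagged run* attaches to each event an element of a finite set $\Gamma$, such as a program location or a mark. Tags move with their events and do not affect $\Pi$.

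Call $\Pi$ *fully monitorable* if, for every $\Gamma$ and every regular $L\subseteq(\Sigma\times\Gamma)^*$, the tagged runs with a $\Pi$-reordering in $L$ form a regular language.

**Definition 6.1 (Width).** Let $\rho$ be a reordering of $w$. For each prefix of $w$, count the maximal contiguous segments of $\rho$ that consist of events of that prefix. The *width* of $\rho$ is the largest such count. Let $\Pi_b(w)$ contain all $\rho\equiv_{\mathsf{rf}}w$ of width at most $b$.

**Theorem 6.1 (Completeness of bounded width).** Every $\Pi_b$ is fully monitorable, and its automata can be constructed effectively. Every fully monitorable sound predictor is contained in some $\Pi_b$.

For the first part, an automaton assembles the reordering from at most $b$ pieces. For the second, a reordering of large width would let an automaton compare two unbounded counts. The proof is in Appendix D.

**Example 6.1.** An $s$-sliced reordering [14] concatenates $s+1$ subsequences of the run, so it has width at most $s+1$. Now let $a$ and $a'$ be writes by different threads to different variables. The reordering $(a'a)^n$ of $(aa')^n$ has width at most $2$, but it needs $n+1$ subsequences. Thus $\Pi_2$ lies in no level of the sliced hierarchy.

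Treating marks as tags, the predictors $\Pi_b$ give a computable sequence of sound monitors. By Theorem 5.1, some monitorable equivalence therefore makes concurrency claims whose witnesses need unbounded width.

## 7 Related Work

**Equivalences and predictors.** The questions studied here come from [13]. Ang, Farzan and Mathur [4] combine grains with prefix reasoning for race prediction. The closest work to Sections 5 and 6 is [14]. It introduces the sliced hierarchy and shows that no predictor containing trace equivalence supports all regular specifications in constant space. Its specifications are untagged, whereas the second part of Theorem 6.1 relies on tags.

**Complexity of consistency and prediction.** Gibbons and Korach [15] proved VSC-read NP-complete. Their hardness result for two variables concerns the different problem in which values are given and the reads-from relation is not. Recent bounds under bounded preemptions [16] also concern values. Mathur, Pavlogiannis and Viswanathan [17] proved W[1]-hardness and the quadratic bound for two threads, which [13] adapts to causal concurrency. Ang and Mathur [5] prove conditional polynomial lower bounds for prediction under trace equivalence, where the hardness comes from the specification.

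**Techniques.** The selection of vectors in Theorem 4.1 follows Bringmann's lower bound for the Fréchet distance [10], which Buchin et al. [12] extended to $k$ curves. Forbidden start times were studied by Billaut and Sourd [6]. Chains of overlapping blocks, and scheduling by strongly connected components, both appear in [13].

**Undecidability and bounded windows.** Alur, McMillan and Peled [3] showed that sequential consistency of a regular set of runs with values is undecidable. There the reads-from relation may be chosen. In Theorem 5.1 it is fixed, and every input is already a valid run. Bounded width is related to the view windows of Bingham, Condon and Hu [7]. The two halves of Theorem 6.1 adapt ideas from streaming string transducers [2] and from the Myhill–Nerode theory of transducers with origin information [9].

## 8 Conclusion and Future Work

Under SETH, the search over thread prefixes has the optimal exponent for reads-from concurrency, and intractability begins at exactly three variables. Constant-space approximations cannot be exhausted by any effective sound hierarchy when the query is causal concurrency. They are exhausted by bounded width when all tagged regular specifications must be supported.

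Two questions remain. For three variables, our bounds leave the exponent between $k-1$ and $k$. Also, the equivalences of Theorem 5.1 are built from PCP instances and are not meant for practical use. An additional algebraic requirement, such as being a congruence, might restore completeness while still allowing useful relaxations of trace equivalence.

## A Proofs from Section 3

### A.1 Proof of Lemma 3.1

Distinct labels of one track use disjoint variables. Hence, in the encoding, each $R(p_i[j])$ reads from the corresponding $W(p_i[j])$. The read of $\mathit{gate}_i$ observes the write of thread $i$. The variables $\mathit{start}_i$, $\mathit{done}_i$ and $\mathit{go}$ are each written once.

($\Rightarrow$) Take an equivalent run with $f$ before $e$. Thread $k$ writes $\mathit{gate}_i$ before $f$, and thread $i$ reads it after $e$. By Proposition 2.1, the write of thread $k$ must precede that of thread $i$. Consequently, just after $\mathtt r(\mathit{start}_{k-1})$, every thread $i$ has executed $W(p_i[0])$ and none has begun $B_i$. Just after $f$, every $B_i$ is complete and no final $R(p_i[n_i])$ has begun.

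Between these two instants, place track $i$ at the largest $j$ for which $W(p_i[j])$ is complete. All blocks started by this $W(p_i[j])$ are open. Two conflicting labels would give two open blocks on one variable, so every configuration is safe. Each $W(\lambda)$ is nonempty, so an event advances at most one track by one position. We obtain a traversal.

($\Leftarrow$) Given a traversal, execute the following in order:

1. $W(p_k[0])$;
2. each thread $i<k$ through $\mathtt w(\mathit{start}_i)$;
3. thread $k$ up to the beginning of $B_k$;
4. the write $\mathtt w(\mathit{gate}_i)$ of each thread $i<k$;
5. $W(p_i[j])R(p_i[j-1])$ for each step of the traversal that moves track $i$ to position $j$;
6. all writes and then all reads of the variables $\mathit{done}_i$, followed by $e$;
7. the rest of thread $k$, and then the rest of the other threads.

This respects $\mathsf{po}\cup\mathsf{rf}$. The configurations are safe, and thread $k$ writes the gates before their other blocks open. So no write meets an open block on its variable. Proposition 2.1 applies, and $f$ precedes $e$. ∎

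### A.2 Proof of Lemma 3.2

Events ordered by $(\mathsf{po}\cup\mathsf{rf})^+$ are never concurrent. For the converse, fix threads $j<i$. In the encoding, thread $j$ precedes thread $i$. It suffices to give an equivalent run in which an event of thread $j$ precedes an event of thread $i$ only when $(\mathsf{po}\cup\mathsf{rf})^+$ requires it.

Say that $i$ has *priority* over $j$ if $j$ moves only when $i$ has finished or is waiting to read an unexecuted write of $j$. Such an ordering has the required property.

- If $1<j<i<k$, execute $\theta_1\theta_i\theta_j$ and then the other threads in order.
- If $j=1$ and $i<k$, execute these two threads with priority to $i$, and then the others in order. Track $1$ is trivial, so the two threads share only $\mathit{go}$.
- If $j>1$ and $i=k$, first execute all other threads in order. Then execute these two with priority to $k$. They share no conflict variable, and thread $k$ writes $\mathit{gate}_j$ before thread $j$ does.
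- If $j=1$ and $i=k$, use the run constructed in A.1. Since $B_k$ is empty, it gives thread $k$ priority over thread $1$.

Each ordering satisfies Proposition 2.1. ∎

## B Proofs from Section 4

### B.1 Proof of Theorem 4.1

**Upper bound.** Search the graph whose vertices are the $O(n^k)$ tuples of thread prefixes. An edge executes one event, subject to Proposition 2.1 and to the condition that $e$ waits for $f$. In a reachable vertex, no block on $x$ is open iff the number of executed reads of $x$ equals the total number of readers of the executed writes of $x$. Prefix sums for each thread give both numbers in constant time.

**Construction for the lower bound.** Let $V_1,\dots,V_k$ be a $k$-OV instance. Pad the vectors so that their coordinates are $0,\dots,D$ and coordinates $0$ and $1$ are zero. Encode a vector $v$ by the sequence $\langle v\rangle$ of *coordinate labels* $(j\bmod4,\,v[j])$, for $j=0,\dots,D$. We call the first component the *phase*. The tracks are
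$$p_i=\mathit{park}\prod_{v\in V_i}\big(\mathit{in}\ \langle v\rangle\ \mathit{out}\ \mathit{park}\big)\quad(i<k),\qquad p_k=\bot\ \mathit{IN}\ \#\prod_{v\in V_k}\big(\langle v\rangle\ \#\big)\ \mathit{OUT}\ \top .$$
The conflicts, always between different tracks, are as follows.

- **(a)** $\mathit{IN}$ conflicts with every label except $\mathit{in}$, and $\mathit{OUT}$ with every label except $\mathit{out}$.
- **(b)** $\mathit{park}$ conflicts with $\#$ and with the coordinate labels of track $k$.
- **(c)** $\mathit{in}$ conflicts with $\mathit{out}$.
- **(d)** $\#$ conflicts with coordinate labels.
- **(e)** Coordinate labels whose phases differ by $2$ modulo $4$ conflict.
- **(f)** The label $(c,1)$ of track $i$ conflicts with the labels of phase $c-1$ of track $i+1$, where $k+1$ means $1$.

**From orthogonal vectors to a traversal.** Let $v_1,\dots,v_k$ be a solution. Move the tracks $i<k$, one at a time, to the $\mathit{park}$ preceding $v_i$. Then move each of them to $\mathit{in}$. Move track $k$ to coordinate $0$ of $v_k$, and then the other tracks to coordinate $0$.

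For $j=1,\dots,D$, choose $i$ with $v_i[j]=0$, and advance the tracks to coordinate $j$ in the cyclic order $i,i-1,\dots,i+1$. Only track $i$ is ever ahead of its cyclic successor, so (f) causes no conflict. Neither does (e).

Now move the tracks $i<k$ to $\mathit{out}$, and track $k$ to $\top$. Move all tracks $i<k$ to $\mathit{park}$, and finish them one at a time.

**From a traversal to orthogonal vectors.** Consider the period in which track $k$ moves from $\mathit{IN}$ to $\mathit{OUT}$. By (a) and (b), each track $i<k$ moves from $\mathit{in}$ to $\mathit{out}$ without visiting $\mathit{park}$. It therefore crosses exactly one vector $v_i$.

Let $\mu$ be the configuration just after the last of these tracks leaves $\mathit{in}$. By (c), none has reached $\mathit{out}$, so all are inside their vectors. By (a) and (d), track $k$ is inside a vector $v_k$, and it is inside this same vector throughout each of the other tracks' crossings.

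While track $i<k$ crosses $v_i$, consider the coordinate index of track $k$ minus that of track $i$. This difference starts nonnegative and ends nonpositive. It changes in unit steps and, by (e), never equals $\pm2$. Hence it always lies in $\{-1,0,1\}$.

At $\mu$, the last track to enter has index $0$. Thus track $k$ has index at most $1$, and every track has index at most $2$. Rule (e) excludes index $2$. From $\mu$ until some track leaves its vector, (e) keeps all indices within $1$ of each other.

A track can leave only from index $D$. So for each $j\in\{2,\dots,D\}$, some track $i$ is the first to reach $j$ during this period. All other tracks are then at $j-1$, and (f) gives $v_i[j]=0$.

**Size.** There are $O(k)$ labels and $O(k^2)$ conflicts, independently of the instance. For fixed $k$, the encoding has length $O(ND)$ and is computable in that time. By Lemma 3.1, an $O(n^{k-\varepsilon})$ algorithm would solve $k$-OV in every dimension $c\log N$ in time $O(N^{k-\varepsilon/2})$. ∎

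### B.2 Proof of Lemma 4.1

A walk is *active* between its first write and its last read. Its *position* is the integer belonging to its latest write. The block of that write is open while the walk is active. Active walks therefore have distinct positions modulo $3$.

It follows that at most one job is active during any step of the clock. Such a job must avoid both the old and the new residue of the clock.

($\Rightarrow$) Take an equivalent run with $f$ before $e$. The reads in parts 1 and 3 force every job to run while the clock is active.

Fix a job of length $\delta$, and let $\Delta$ be its position minus that of the clock. While the job is active, $\Delta$ changes in unit steps and is never divisible by $3$. It is thus confined to two consecutive integers.

While the job descends from $3$ to $1$, the clock must therefore step down. This step goes from $3t+1$ to $3t$ for some $t\in A$. Assign this $t$ to the job. The job is at position $2$ during the step, since position $3$ would collide with the clock. After the step $\Delta=2-3t$, so $\Delta\le2-3t$ throughout the job.

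When the job reaches $3\delta+2$, the clock is at least at $3(t+\delta)$. Hence $t+\delta\le N$, and the job is active during the last step of each of the periods $t,\dots,t+\delta-1$.

The intervals $[t,t+\delta)$ of different jobs are consequently disjoint. Their lengths sum to $N$, so they tile $[0,N)$. The jobs of one worker receive increasing values of $t$. Sorting all jobs by $t$ gives an interleaving whose start times are exactly these values, and they lie in $A$.

($\Leftarrow$) Follow a feasible interleaving, executing the write and the read of each step of a walk together. It suffices to keep the residues of the clock and of the current job distinct.

Suppose the next job has length $\delta$ and start time $t\in A$, and the clock is at $3t$. Proceed as follows.

1. The clock moves to $3t+1$.
2. The job starts at $3$ and moves to $2$.
3. The clock returns to $3t$.
4. The job moves to $1$ and back to $2$.
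5. The clock and the job alternate upward steps, clock first, until each has gained $3\delta$.

In step 5, the clock takes the detour $3t'+1\to3t'\to3t'+1$ of any later period $t'\in A$ as soon as it reaches it. The job has residue $2$ at that moment, so there is no collision. The job then executes its last read, with the clock at $3(t+\delta)$.

Keep the workers' initial reads immediately after the clock's second event. After the last job, only the clock's final block on $x_0$ is open. Execute part 3, and then $e$. ∎

### B.3 Proof of Theorem 4.2

**Membership.** Guess a path in the graph of B.1, storing only the $k$ current prefix lengths. Each edge can be checked in logarithmic additional space. This places the problem in NP and in XNLP.

**NP-hardness and XNLP-hardness.** Take a shuffle instance with target $y$ and nonempty words $u_1,\dots,u_m$ over $\{1,2\}$. We may assume that each letter occurs as often in $y$ as in the $u_i$ together. Read each $u_i$ as a list of job lengths. Let $A$ contain the sums of the proper prefixes of $y$, including $0$.

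An interleaving has $|y|=|A|$ distinct start times. They all lie in $A$ iff the interleaving is $y$. Lemma 4.1 now gives a logarithmic-space reduction with $m+1$ threads.

**The SETH bound.** Take the track system of B.1 with $m=k-1$ tracks. Number the labels of each track within $\{0,\dots,L-1\}$, for a constant $L$, and put $P=L^m$. Give a tuple of labels the code $\sum_i\lambda_iL^{i-1}\in\mathbb Z_P$. Distinct tuples have distinct codes.

Replace each step of track $i$, from $\lambda$ to $\lambda'$, by a job of length $\delta\in\{1,\dots,P\}$ with
$$\delta\equiv(\lambda'-\lambda)L^{i-1}\pmod P.$$
Let $c_0$ be the initial code. After jobs of total length $t$, the current tuple has code $c_0+t\bmod P$. Put $t$ in $A$ iff this is the code of a conflict-free tuple.

The final configuration is safe, so the feasible interleavings are exactly the traversals. For fixed $k$, the size grows by a constant factor. Lemma 4.1 and the hardness of $m$-OV complete the proof. ∎

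### B.4 Proof of Theorem 4.3

Let $E=\mathsf{po}\cup\mathsf{rf}\cup\{(f,e)\}$. A *schedule* of a set of blocks is an ordering of their events that respects the edges of $E$ among them and executes no write while a block on its variable is open. By Proposition 2.1, we must decide whether the set of all blocks has a schedule.

Draw an edge $B\to C$ between distinct blocks if an edge of $E$ leads from an event of $B$ to an event of $C$. A schedule restricts to each strongly connected component. Conversely, schedules of the components can be concatenated in topological order. We may therefore work within one component.

Fix a list $S_1,\dots,S_r$ of distinct blocks, called the *spine*, and call the other blocks *leaves*. A schedule is *guided* by the spine if the spine's writes occur in the listed order and no write is executed while a leaf is open.

**Claim B.1.** Every schedule of a component is guided by a spine for which $S_r\to\cdots\to S_1$ is the unique shortest path from $S_r$ to $S_1$.

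*Proof.* The *span* of a block is the interval from its first to its last event in the schedule. Spans on one variable are disjoint, so no position lies in three spans.

Let $S_1,\dots,S_r$ be the blocks with inclusion-maximal spans, from left to right. Both their left and their right endpoints increase. Any other span lies inside that of some $S_i$, and so meets no third span. It contains no write except its own. The schedule is therefore guided.

Give *level* $i$ to $S_i$ and to the leaves inside it. Suppose $(a,a')\in E$ leads from a block $B$ of level $j$ to a block $C$ of level $i<j$. Then
$$\mathrm{first}(S_j)\le a<a'\le\mathrm{last}(S_i).$$
Both events lie in the spans of all of $S_i,\dots,S_j$. Since no position lies in three spans, $j=i+1$, $B=S_{i+1}$ and $C=S_i$.

Every path from $S_r$ to $S_1$ must thus use all the edges $S_{i+1}\to S_i$. Some such path exists, by strong connectivity. These edges therefore form the unique shortest one. ∎

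**Claim B.2.** Given a spine, a polynomial-time procedure either returns a schedule or fails. It succeeds whenever a guided schedule exists.

*Proof.* Build a prefix $X$, keeping every leaf either complete or untouched. An unexecuted event is *ready* if its predecessors in the component have been executed and, when it is a write, no block on its variable is open. Until all events are executed, apply the first applicable rule.

1. Append a ready read.
2. Append the ready write of a leaf, followed by ready reads for as long as possible, provided that this completes the leaf.
3. Append the next write of the spine, if it is ready.

Fail if no rule applies. Rule 2 can be tested for every leaf, so the procedure is polynomial. Any complete output is a schedule.

Suppose $X\sigma$ is a guided schedule. We show that the next prefix also extends to one.

Let rule 1 or 2 append $Y$, and let $\sigma'$ be $\sigma$ without the events of $Y$. Then $XY\sigma'$ respects $E$ and the order of the spine's writes. The write in $Y$, if any, is ready and meets no open leaf. At every write of $\sigma'$, the open blocks are a subset of those open at that write in $X\sigma$. This is because $Y$ brings forward only reads and, possibly, one whole leaf. Hence $XY\sigma'$ is guided.

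Suppose neither rule applies. The first event of $\sigma$ is ready, so it is not a read. If it were the write of a leaf, then $\sigma$ would complete that leaf using only reads. Executing a read never makes another read unready, so rule 2 would apply. The first event is therefore the next write of the spine, and rule 3 appends it. ∎

For each ordered pair of blocks in a component, possibly equal, compute a shortest path and run the procedure with its reversal as the spine. By the two claims, some attempt succeeds iff the component has a schedule. ∎

### B.5 Proof of Corollary 4.1

The algorithms above use only the blocks and the precedence edges, so they also solve VSC-read.

For hardness, express the constraint that $f$ precedes $e$ by a reads-from edge. In the encoding of Section 3, write a fresh variable just after $f$ and read it just before $e$. In the construction of Section 4.2, let the clock read from $f$ just before $e$. The witness in B.2 permits this read.

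For race prediction, let $t$ and $t'$ be the threads of $e$ and $f$. In both constructions, $t$ finishes before $f$ in the given run. Take a fresh lock $\ell$ and a fresh variable $y$, and make these changes.

- In $t$, acquire $\ell$ just before $e$. Immediately after the last event of $t$, write $y$ and release $\ell$.
- In $t'$, acquire and release $\ell$ just after $f$.
- At the end of the run, append $\langle s,\mathtt w(y)\rangle\langle t',\mathtt r(y)\rangle$ for each thread $s\notin\{t,t'\}$, and then $\langle t',\mathtt w(y)\rangle$.

Suppose the writes to $y$ by $t$ and $t'$ are both next after a correct reordering. Then every original event has been executed, and $t$ still holds $\ell$. The critical section of $t'$ must have come first, so $f$ precedes $e$.

Conversely, take an equivalent run with $f$ before $e$. Insert the critical section of $t'$ just after $f$ and the acquisition by $t$ just before $e$. Then append the write–read pairs on $y$. This correct reordering exposes the race. ∎

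## C Proofs from Section 5

### C.1 Proof of Lemma 5.1

In mode $m$, let the *level* of $U$ or $V$ be the number of loose labels that it has already left. At every rest or letter label, the level equals $c(m)$ modulo $4$. Let $z\in\{0,\dots,\ell_m\}$ be the unreduced position of $Z$ in its segment for mode $m$.

**Unsolvable instances.** Fix $u,v,\ell_1,\ell_2$, and choose $m$ with $u^{(m)}\ne v^{(m)}$. Both words contain $\dashv$ exactly once, at the end. They therefore first differ at a position $p+1$ that exists in both.

Move $Z$ to $(m,0)^\star$. Move $V$ and then $U$ to their starred labels. Move $U$ and then $V$ one position further.

Now perform $p$ rounds. At the start of round $j=0,\dots,p-1$, both $U$ and $V$ are at rest labels of level $j$, and $z=j$. Advance $Z$ once. Then move $U$ just past its next loose label, and do the same for $V$. These moves respect (P1). They respect (P2) because one of $U,V$ is always at a rest label. If $Z$ reaches $\#$, stop the rounds at once.

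If all rounds finish without this happening, move $U$ and then $V$ onto their next loose labels. The levels agree and the symbols differ, so (P2) allows this. Neither label conflicts with the rest of the segment, and $Z$ moves to the next $\#$.

In either case $Z$ is now at $\#$. Bring $U$ and $V$ to rest labels, move them one at a time to $\top$, and finish $Z$. This is a traversal.

**Solvable instances.** Choose $u,v$ with $u^{(m)}=v^{(m)}$ for both modes, and put $\ell_1=\ell_2=|v|+2$. Suppose there is a traversal. When $U$ is at its starred label, (P3) places $V$ at its starred label and $Z$ at $(m,0)^\star$ for some $m$.

Let $i$ and $j$ be the levels of $U$ and $V$ in this mode. We claim that, from this configuration on:

1. $Z$ remains in its segment, and $U,V$ remain at rest or letter labels;
2. at least one of $U,V$ is tight;
3. each tight track, of level $h$, satisfies $z\in\{h,h+1\}$;
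4. $|i-j|\le1$.

These statements hold initially. Levels are at most $|v|$, so statements 2 and 3 give $z\le|v|+1<\ell_m$. The next step therefore cannot take $Z$ out of its segment. By (P4), it cannot take $U$ or $V$ to $\mathit{exit}$. This preserves statement 1. For the others, consider the possible steps. The cases for $V$ are symmetric to those for $U$.

- *$Z$ advances.* For a tight track of level $h$, the new value of $z$ is $h+1$ or $h+2$. Rule (P1) excludes $h+2$.
- *$U$ moves between tight labels.* No level changes.
- *$U$ becomes loose.* If $V$ were loose too, (P2) would give $i\equiv j\pmod4$, and hence $i=j$. It would also make the $(i+1)$-st symbols of $u^{(m)}$ and $v^{(m)}$ differ, which is impossible.
- *$U$ leaves a loose label.* Its level becomes $i+1$. Track $V$ is tight, so $z\in\{j,j+1\}\subseteq\{i-1,i,i+1,i+2\}$. These four numbers have distinct residues, so (P1) gives $z\in\{i+1,i+2\}$. Together with $z\in\{j,j+1\}$, this gives $|i+1-j|\le1$.

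Thus $Z$ never reaches its last position, a contradiction. ∎

### C.2 Proof of Theorem 5.1

The labels and conflicts are fixed, so all encodings use one alphabet with five threads.

**The sets $Q_I$ and $K_I$ are effectively regular.** Each track ranges independently over a regular language. The word $\theta_i$ is obtained from its track by a finite-state transduction, so it ranges over a regular language $\Theta_i$. The set $Q_I$ is $\Theta_1\cdots\Theta_5$, with the uniquely labelled events $e$ and $f$ marked.

A run lies in $K_I$ iff both of the following hold:

- its projection to each thread $i$ lies in $\Theta_i$;
- every read of a label, conflict or gate variable observes a write of its own thread.

Indeed, all other variables are written once, so these conditions determine $\mathsf{po}$ and $\mathsf{rf}$. A finite automaton checks them by remembering the thread that last wrote each variable.

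**Properties of $\sim_I$.** The set $K_I$ is a union of reads-from classes. Hence $\sim_I$ is an equivalence that equals $\equiv_{\mathsf{rf}}$ on $K_I$ and $\equiv_{\mathcal M}$ outside it. This gives property 1.

Suppose $I$ is unsolvable. By Lemmas 5.1 and 3.2, two events of a run in $K_I$ are concurrent iff they are unordered by $(\mathsf{po}\cup\mathsf{rf})^+$. This condition is MSO-definable. Outside $K_I$, the monitor for trace equivalence applies. Since $K_I$ is regular, $\sim_I$ is monitorable. This gives property 2.

**Choice of $I$.** Lemmas 3.1 and 5.1 give
$$I\text{ is unsolvable}\iff\text{the marked events of every run in }Q_I\text{ are concurrent}.\tag{$*$}$$
Put
$$D_{I,j}=Q_I\setminus\big(L(M_1)\cup\dots\cup L(M_j)\big).$$
An automaton for this language is computable from $I$ and $j$.

Suppose that every unsolvable $I$ had some finite $D_{I,j}$. Given $I$, search for a $j$ such that $D_{I,j}$ is finite and the marked events of all its members are concurrent. Both conditions are decidable. If $I$ is unsolvable, the search succeeds by our supposition and $(*)$. If the search succeeds, then $(*)$ and the soundness of $M_1,\dots,M_j$ show that $I$ is unsolvable. The unsolvable PCP instances would thus be recursively enumerable, which is false.

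So there is an unsolvable $I$ for which every $D_{I,j}$ is infinite. By $(*)$, the marked events of each run in $Q_I$ are concurrent under $\sim_I$. This gives property 3.

Finally, $(*)$ reduces unsolvability of PCP to soundness of the monitor for $Q_I$. Unsoundness is witnessed by a single accepted run that can be checked effectively. Soundness is therefore $\Pi^0_1$-complete. ∎

## D Proof of Theorem 6.1

**Bounded width suffices.** Read $w$ from left to right while maintaining a list of nonempty words, called *pieces*. Insert each new event as a piece at some place in the list. Optionally concatenate it with its left neighbour, its right neighbour, or both. Require at most $b$ pieces after every step and one piece at the end, the empty run being trivial.

The final piece is a reordering $\rho$ of width at most $b$. Conversely, every reordering of width at most $b$ arises in this way, by keeping the maximal segments of Definition 6.1 as the pieces.

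Annotate each event with its place of insertion and its two concatenation choices. The annotations come from a finite set, and an automaton can check that they are legal.

An automaton can also decide the order in $\rho$ of two given events. It follows the index of the piece containing the earlier event until the later one is inserted. Hence the order of $\rho$ is MSO-definable on the annotated run.

Equality of $\mathsf{po}$ and $\mathsf{rf}$ in $w$ and $\rho$ is first-order definable from the two orders. Membership of the tagged $\rho$ in $L$ is MSO-definable from the order of $\rho$. Quantifying existentially over the annotations gives an MSO sentence, and hence an effectively constructible automaton.

**Bounded width is necessary.** Use tags $\{0,1,2\}$. Let $L$ contain the tagged words whose tag sequence, after deleting zeros, lies in $(12)^*$. Suppose a deterministic automaton with $s$ states accepts exactly the tagged runs that have a $\Pi$-reordering in $L$.

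Take $\rho\in\Pi(w)$ and a factorization $w=\pi\sigma$ such that the events of $\pi$ form $r+1$ maximal segments of $\rho$. Choose events $e_1,\dots,e_r$ of $\pi$ and $f_1,\dots,f_r$ of $\sigma$ that occur in $\rho$ in the order
$$e_1,\ f_1,\ e_2,\ f_2,\ \dots,\ e_r,\ f_r.$$
For $0\le i,j\le r$, let $\pi_i$ be $\pi$ with $e_1,\dots,e_i$ tagged $1$, and let $\sigma_j$ be $\sigma$ with $f_1,\dots,f_j$ tagged $2$. All other events are tagged $0$.

The automaton accepts $\pi_i\sigma_i$, as witnessed by $\rho$. It rejects $\pi_i\sigma_j$ for $i\ne j$, because the numbers of ones and twos differ in every reordering. The prefixes $\pi_0,\dots,\pi_r$ thus lead to distinct states, and $r+1\le s$. Hence $\Pi(w)\subseteq\Pi_s(w)$ for every run $w$. ∎
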